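\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\U}{{\rm U}}
\newcommand{\rE}{{\rm E}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\begin{document}

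\title[Low degree cohomology of Lie superalgebras]
{Low degree cohomology of Lie superalgebras $\fsl_{m|n}$ and $\osp_{2|2n}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B56, 17B10, 17B35}

\begin{abstract}
We give a short proof of the theorems of Su and Zhang on the first and second cohomology of $\fsl_{m|n}$ and $\osp_{2|2n}$ with coefficients in Kac modules, in finite dimensional irreducible modules, and in the enveloping algebra. For $\fsl_{m|n}$ the proof uses neither the characters of the irreducible modules nor the composition series of the Kac modules. It also covers $m=n$, where the original statements need a correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the groups $H^1(\fg,M)$ and $H^2(\fg,M)$ for the complex Lie superalgebras $\fg=\fsl_{m|n}$ and $\osp_{2|2n}$. Trivial coefficients were treated by Fuks and Leites \cite{FL,Fu}. Su and Zhang \cite{SZ} determined both groups for all finite dimensional Kac modules and irreducible modules, which answers a question of Kac \cite{K77} for these algebras. Extending work of Scheunert and Zhang \cite{SZ98,SZ99}, they also showed that $H^1(\fg,\U(\fg))\ne0$ and $H^2(\fg,\U(\fg))=0$. The last statement implies that $\U(\fg)$ is rigid as an associative algebra.

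We prove all of these results again, as Theorems \ref{thm-kac}, \ref{thm-irr}, \ref{thm-env} and \ref{thm-osp}. The central one is Theorem \ref{thm-irr}, on irreducible $\fsl_{m|n}$-modules. Its proof in \cite{SZ} starts from Brundan's theorem \cite{Br} on the composition factors of Kac modules and from the primitive vectors of \cite{SHK}. It then works out, family by family, how the factors are linked. A second known approach is the Kazhdan--Lusztig theory of Serganova \cite{Se} and Brundan \cite[Theorem 4.51, Corollary 4.52]{Br}; see \cite{MS} for an explicit description of $\Ext^1$. Brundan's proof first determines the projective modules by means of canonical bases, and that of Brundan and Stroppel \cite{BS2,BS4} goes through an equivalence with modules over a diagram algebra. This approach gives the cohomology \emph{relative} to the even subalgebra, from which the ordinary groups have still to be found.

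Our proof of Theorem \ref{thm-irr} rests on one short exact sequence, \eqref{ses}, obtained by tensoring a Kac module with the dual of the natural module. Applying $\Ext(-,L)$ to it, with $L$ irreducible, gives a recursion which computes the relative cohomology. The two lists of Su and Zhang then form a table with nine rows. To pass to the ordinary cohomology we need multiplication by a certain quadratic form to be injective, and we identify this multiplication with a connecting map of the same sequence. The recursion also yields the theorem on the enveloping algebra. Besides standard homological algebra, the inputs for $\fsl_{m|n}$ are Pieri's rule, the description of central characters and, for the enveloping algebra, Howe duality. No result of \cite{SZ} is used.

Several ingredients are known, and are proved here because their proofs are part of the work. Proposition \ref{prop-ext} and Corollary \ref{cor-ext} are forms of Brundan's results quoted above. The recursion is that of Lascoux and Sch\"utzenberger \cite{LS}. The double induction follows \cite[Lemma 4.49]{Br} and \cite[Theorem 5.3]{BS2} (see also \cite{ES}), where it serves to construct projective resolutions. We run it directly on the extension groups, so that nothing has to be known about projective modules. The use of Howe duality and of the Kac module $V_{2\rho_1}$ in Section \ref{sec-env}, and the last step of Section \ref{sec-osp}, are ideas of \cite{SZ}.

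In \cite{SZ} the weights of $\fsl_{m|n}$ are identified with the span of the roots of $\fgl_{m|n}$, which is possible only for $m\ne n$. For $m\neq n$ our statements are exactly theirs. For $m=n$, different weights in their lists can define the same module, and have to be counted separately. Moreover $H^2(\fg,\U(\fg))$ is non-zero for $\fsl_{1|1}$ and $\fsl_{2|2}$. We show that these are the only exceptions.

Section \ref{sec-prelim} fixes notation and compares ordinary with relative cohomology. Section \ref{sec-kac} treats Kac modules, and Section \ref{sec-ext} establishes the recursion. Sections \ref{sec-irr} and \ref{sec-env} apply it to irreducible modules and to the enveloping algebra. Section \ref{sec-osp} deals with $\osp_{2|2n}$.

\section{Preliminaries on the linear superalgebras}\label{sec-prelim}

\subsection{Weights and modules}
Until Section \ref{sec-osp} we let $\fg=\fsl_{m|n}$ and $\hg=\fgl_{m|n}$, with $m\ge n\ge1$. We have the usual gradings $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_{+1}$ and $\hg=\fg_{-1}\oplus\hg_0\oplus\fg_{+1}$ by the eigenvalues of $z=E_{11}+\dots+E_{mm}$. For $\alpha$ in the set $\Delta_1^+$ of positive odd roots, $e_\alpha\in\fg_{+1}$ and $f_\alpha\in\fg_{-1}$ are the matrix units of weights $\alpha$ and $-\alpha$. The sum of $\Delta_1^+$ is $2\rho_1$.

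Weights are always weights of $\hg$, written
$\lambda=\sum\lambda_a\epsilon_a=(\lambda_1,\dots,\lambda_m\,|\,\lambda_{\dot1},\dots,\lambda_{\dot n})$.
The supertrace is $\sigma=(1,\dots,1\,|-1,\dots,-1)$. We write $\lambda\sim\mu$ if $\lambda-\mu\in\C\sigma$, that is, if $\lambda$ and $\mu$ agree as weights of $\fg$. As in \cite{SZ}, we set $\amax=\epsilon_1-\epsilon_{\dot n}$, $\amin=\epsilon_m-\epsilon_{\dot1}$, and
\begin{gather*}
\mu^{(i,j)}=(0^{i-1},j+1,1^{m-n+j},0,\dots,0\,|\,0,\dots,0,(-1)^j,n-m-j-1,0^{i-1}),\\
\mu^{(j)}=\mu^{(1,j)},\qquad \mu^{(j)}_\pm=\mu^{(j)}\pm\amax,\\
\eta^{(1)}=(1,1,0^{m-2}\,|\,0^{n-2},-1,-1),\qquad
\eta^{(2)}=(0^{m-2},-1,-1\,|\,1,1,0^{n-2}).
\end{gather*}
Here exponents denote repetition, and any weight involving $\eta^{(1)}$ or $\eta^{(2)}$ is to be omitted if $n=1$. All these weights have coordinate sum zero, as does $2\rho_1$. If $m\ne n$, distinct weights with coordinate sum zero are inequivalent.

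For dominant $\lambda$, let $L^{(0)}_\lambda$ be the finite dimensional irreducible $\hg_0$-module of highest weight $\lambda$, with $\fg_{+1}$ acting by zero. Induction to $\hg$ gives the Kac module $V_\lambda=\wedge(\fg_{-1})\otimes L^{(0)}_\lambda$, whose irreducible quotient is $L_\lambda$. The restrictions of these modules are the Kac modules and the finite dimensional irreducible modules of $\fg$, and depend only on the class of $\lambda$. We ignore changes of parity, which do not affect dimensions.

Let $\cF$ be the category of finite dimensional weight modules over $\hg$ whose weights have integer coordinates, a vector of weight $\lambda$ having parity $\sum_j\lambda_{\dot\jmath}$. Twisting $M^*$ by minus the supertranspose gives an exact duality $M\mapsto M^\vee$ on $\cF$. It interchanges the roles of $\fg_{+1}$ and $\fg_{-1}$, respects tensor products and preserves characters. In particular $L_\lambda^\vee\cong L_\lambda$.

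\subsection{Ordinary and relative cohomology}
Let $M$ be a $\fg$-module which is a sum of finite dimensional irreducible $\fg_0$-modules. The relative cohomology $H^p(\fg,\fg_0;M)$ is computed by the $\fg_0$-equivariant polynomial maps $\vp:\fg_{\bar1}\to M$, graded by degree. After rescaling, the differential is $(d\vp)(x)=x\vp(x)$. We refer to \cite{Fu} and \cite[\S2]{BKN} for generalities.

The algebra $\fg_0$ is reductive with one dimensional centre. Thus $H^2(\fg_0,\C)=0$, and $H^1(\fg_0,\C)$ is spanned by a character $\zeta$. Define a non-zero invariant quadratic form on $\fg_{\bar1}$ by
\[
\omega(e+f)=\zeta([e,f]),\qquad e\in\fg_{+1},\ f\in\fg_{-1}.
\]
Multiplication by $\omega$ commutes with $d$. The Hochschild--Serre spectral sequence \cite{HS,Fu} of the subalgebra $\fg_0$ has $\rE_2^{p,q}=H^p(\fg,\fg_0;M)\otimes H^q(\fg_0,\C)$. The coboundary of $\zeta$, extended by zero to $\fg$, is a non-zero multiple of $\omega$. Since the row $q=2$ vanishes, the terms of low degree give a natural exact sequence
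\begin{equation}\label{gysin}
\begin{aligned}
0\to H^1(\fg,\fg_0;M)&\to H^1(\fg,M)\xrightarrow{\ \tau\ }M^{\fg}\xrightarrow{\ \omega\ }H^2(\fg,\fg_0;M)\\
&\to H^2(\fg,M)\to H^1(\fg,\fg_0;M)\xrightarrow{\ \omega\ }H^3(\fg,\fg_0;M),
\end{aligned}
\end{equation}
in which $\tau$ is the restriction to $H^1(\fg_0,M)\cong M^{\fg_0}$.

The extension groups of $\cF$ are $\Ext^p(M,N)=H^p(\hg,\hg_0;\Hom_\C(M,N))$. Decomposing $\fg_0$-equivariant cochains under the action of $\hg_0/\fg_0$ gives
\begin{equation}\label{twist}
H^p(\fg,\fg_0;\Hom_\C(M,N))=\bigoplus_{t\in\Z}\Ext^p(M,N\otimes L_{t\sigma}),
\end{equation}
and $\omega$ respects this decomposition. Finally, Shapiro's lemma gives
\begin{equation}\label{shapiro}
\Ext^p(V_\lambda,N)=\Hom_{\hg_0}\big(L^{(0)}_\lambda,H^p(\fg_{+1},N)\big).
\end{equation}
Below, $S^p\fg_{\pm1}$ and $\wedge^p\fg_{\pm1}$ are the ordinary symmetric and exterior powers.

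\section{Cohomology groups with coefficients in Kac modules}\label{sec-kac}

We use the well known fact that a Kac module is also coinduced; for the relative cohomology of Kac modules compare \cite{BKN2}. Let $\fp=\fg_0\oplus\fg_{+1}$. The projection of $V_\lambda$ onto $\wedge^{\rm top}\fg_{-1}\otimes L^{(0)}_\lambda\cong L^{(0)}_{\lambda-2\rho_1}$ is a $\fp$-homomorphism. It therefore defines a map from $V_\lambda$ to the $\fg$-module coinduced from $L^{(0)}_{\lambda-2\rho_1}$. This map is injective, because every non-zero submodule of the free $\wedge(\fg_{-1})$-module $V_\lambda$ meets $\wedge^{\rm top}\fg_{-1}\otimes L^{(0)}_\lambda$. By dimension it is an isomorphism.

Hence restriction to $\fp$, followed by the projection, identifies $H^p(\fg,V_\lambda)$ with $H^p(\fp,L^{(0)}_{\lambda-2\rho_1})$. The ideal $\fg_{+1}$ of $\fp$ is abelian and acts by zero. So the cochain complex of $\fp$ is the direct sum over $b$ of the complexes of $\fg_0$ with coefficients in $\Hom_\C(S^b\fg_{+1},L^{(0)}_{\lambda-2\rho_1})$, shifted by $b$. As $\fg_0$ is reductive, we obtain
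\begin{equation}\label{kac}
H^p(\fg,V_\lambda)\cong\bigoplus_{a+b=p}H^a(\fg_0,\C)\otimes\Hom_{\fg_0}\big(S^b\fg_{+1},L^{(0)}_{\lambda-2\rho_1}\big).
\end{equation}
Now $\fg_{+1}=L^{(0)}_{\amax}$ and $S^2\fg_{+1}=L^{(0)}_{2\amax}\oplus L^{(0)}_{\eta^{(1)}}$. This proves the following result of \cite[\S\S3, 4]{SZ}.

\begin{theorem}\label{thm-kac}
The dimension of $H^1(\fg,V_\lambda)$ is the number of weights equivalent to $\lambda$ among $2\rho_1$, $2\rho_1+\amax$. The dimension of $H^2(\fg,V_\lambda)$ is the number of weights equivalent to $\lambda$ among $2\rho_1+\amax$, $2\rho_1+2\amax$, $2\rho_1+\eta^{(1)}$. \qed
\end{theorem}

\section{Extension groups of Kac modules and irreducible modules}\label{sec-ext}

\subsection{Weight diagrams}
We use the diagrams of \cite{BS4} in the notation of \cite{MS}. A dominant weight $\lambda$ with integer coordinates is determined by the sets
\[
A=\{\lambda_i+m+1-i\mid 1\le i\le m\},\qquad B=\{j-\lambda_{\dot\jmath}\mid 1\le j\le n\}.
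\]
Mark an integer by $\times$, $>$, $<$ or $\circ$ according as it lies in both sets, in $A$ only, in $B$ only, or in neither. The \emph{core} of $\lambda$ is the function $\chi=1_A-1_B$, which records the symbols $>$ and $<$. Two such weights have the same central character if and only if they have the same core \cite[\S2.2]{CW}. Thus $\cF=\bigoplus_\chi\cF_\chi$, with no extensions between different summands.

Fix a core $\chi$. Call its zeros the \emph{free positions}, and number them consecutively by $\Z$ from left to right. All weights with core $\chi$ have the same number $r$ of crosses. The numbers of the crossed positions identify these weights with the $r$-element subsets $X\subset\Z$, and we write $V_X$ and $L_X$ for the corresponding modules. Put $\|X\|=\sum_{x\in X}x$. Inserting the word ${\times}{\circ}$ at the places $i,i+1$ is the operation
\[
I_i(X)=\{x\in X\mid x<i\}\cup\{i\}\cup\{x+2\mid x\in X,\ x\ge i\}.
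\]
It is a bijection from the $(r-1)$-element sets onto the $r$-element sets which contain $i$ but not $i+1$, and
\begin{equation}\label{parity}
\|I_i(X)\|\equiv\|X\|+i\pmod 2.
\end{equation}
We write $\langle c_1,\dots,c_r\rangle=I_{c_r}\cdots I_{c_1}(\emptyset)$.

\subsection{Translation functors}
Let $\chi$ and $\chi'=\chi-1_{\{k\}}+1_{\{k+1\}}$ be cores. Tensoring with $\C^{m|n}$, respectively with its dual, and projecting to a summand of $\cF$ defines functors $F:\cF_\chi\to\cF_{\chi'}$ and $G:\cF_{\chi'}\to\cF_\chi$. They are exact, commute with $\vee$, and satisfy
\begin{equation}\label{adj}
\Ext^p(GM,N)\cong\Ext^p(M,FN).
\end{equation}

The module $V_\lambda\otimes\C^{m|n}$ is induced from $L^{(0)}_\lambda\otimes\C^{m|n}$. By Pieri's rule it has a filtration whose quotients are the $V_{\lambda+\epsilon_a}$ with $\lambda+\epsilon_a$ dominant, each occurring once. Those whose highest weight is larger on $z$ form a submodule. The same holds for the dual of $\C^{m|n}$ and the weights $\lambda-\epsilon_a$. So the Kac modules in $FV_\lambda$ arise by moving an element of $A$ from $k$ to $k+1$, or an element of $B$ from $k+1$ to $k$, whenever this is possible. The functor $G$ makes the reverse moves. We need two cases. A prime will indicate a module in $\cF_{\chi'}$.

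\smallskip
(a) \emph{$(\chi(k),\chi(k+1))$ is $(1,0)$ or $(0,-1)$.} Exactly one move is possible, and it interchanges the symbols at $k$ and $k+1$:
\[
{>}{\circ}\ \leftrightarrow\ {\circ}{>},\qquad
{>}{\times}\ \leftrightarrow\ {\times}{>},\qquad
{\circ}{<}\ \leftrightarrow\ {<}{\circ},\qquad
{\times}{<}\ \leftrightarrow\ {<}{\times}.
\]
Letting the displaced free position keep its number, we have $FV_X=V'_X$ and $GV'_X=V_X$.

\smallskip
(b) \emph{$k$ and $k+1$ are free, with numbers $i$ and $i+1$, and $r\ge1$.} Here $F$ changes both ${\times}{\circ}$ and ${\circ}{\times}$ into ${<}{>}$, and kills ${\times}{\times}$ and ${\circ}{\circ}$. Number the free positions of $\chi'$ so that those to the left of $k$ keep their numbers. For $X=I_i(\bar X)$, let $X^+$ be obtained from $X$ by replacing $i$ with $i+1$; this adds a positive odd root to the weight. Then $FV_X=FV_{X^+}=V'_{\bar X}$, and there is an exact sequence
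\begin{equation}\label{ses}
0\to V_{X^+}\to GV'_{\bar X}\to V_X\to0.
\end{equation}

The next lemma is known (see \cite{Br,BS4}). Its proof begins with a standard argument for translation functors \cite{Ja}.

\begin{lemma}\label{lem-simple}
In case {\rm(a)}, $FL_Y=L'_Y$. In case {\rm(b)}, $FL_Y=L'_{\bar Y}$ if $Y=I_i(\bar Y)$, and $FL_Y=0$ if $Y$ is not of this form.
\end{lemma}

\begin{proof}
The module $FL_Y$ is a self-dual quotient of $FV_Y$, which is zero or a Kac module. In a non-zero self-dual quotient of a Kac module, the irreducible head is isomorphic to the socle and has multiplicity one. So $FL_Y$ is zero or irreducible. In case (a) it is non-zero, because $\Hom(V'_Y,FL_Y)=\Hom(V_Y,L_Y)$. In case (b) with $Y=I_i(\bar Y)$ it is non-zero by \eqref{adj}, because $GV'_{\bar Y}$ maps onto $V_Y$ and hence onto $L_Y$.

It remains to show that $FL_{Y^+}=0$ for such $Y$. Let $\mu$ and $\mu+\beta$ be the weights of $Y$ and $Y^+$. The Casimir element of $\hg$ is $\Omega=\Omega_0+2\sum_\alpha f_\alpha e_\alpha$, with $\Omega_0$ central in $\U(\hg_0)$. By Pieri's rule, $\fg_{-1}\otimes L^{(0)}_{\mu+\beta}\subset V_{\mu+\beta}$ contains a $\hg_0$-highest weight vector $v$ of weight $\mu$. The two weights have the same central character, so $\Omega v=\Omega_0v$, that is, $\sum_\alpha f_\alpha(e_\alpha v)=0$. Since each $e_\alpha v$ lies in $L^{(0)}_{\mu+\beta}$, freeness over $\wedge(\fg_{-1})$ forces $e_\alpha v=0$ for all $\alpha$. Thus
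\begin{equation}\label{factor}
L_Y\text{ is a composition factor of }V_{Y^+}.
\end{equation}
But $L'_{\bar Y}=FL_Y$ occurs only once in $FV_{Y^+}=V'_{\bar Y}$. Hence $FL_{Y^+}$ cannot be $L'_{\bar Y}$, and is zero.
\end{proof}

\subsection{Computation of extension groups}

\begin{proposition}\label{prop-ext}
Fix a core, and let $X=\{x_1<\dots<x_r\}$ and $Y$ be $r$-element sets.

{\rm(1)} $\Ext^p(V_X,L_Y)=0$ unless $p\equiv\|Y\|-\|X\|\pmod2$.

{\rm(2)} For every sequence \eqref{ses}, the connecting map
\[
\Ext^{p-1}(V_{X^+},L_Y)\to\Ext^p(V_X,L_Y)
\]
is injective.

{\rm(3)} $\dim\Ext^p(V_X,L_Y)$ is the number of $a\in\Z_{\ge0}^r$ such that
\[
a_1+\dots+a_r=p,\qquad\langle x_1+a_1,\dots,x_r+a_r\rangle=Y.
\]
\end{proposition}

\begin{proof}
If $r=0$, there is only one weight $\lambda$ with the given core. Comparing eigenvalues of $z$ shows that $\Hom_{\hg_0}(S^p\fg_{+1}\otimes L^{(0)}_\lambda,L_\lambda)=0$ for $p>0$, and the assertions follow from \eqref{shapiro}.

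Let $r\ge1$ and write $X=I_i(\bar X)$; this is always possible with $i=x_r$. By \eqref{adj} and Lemma \ref{lem-simple}, a move of type (a) changes none of the groups $\Ext^p(V_X,L_Y)$. Using such moves, we may assume that the free positions numbered $i$ and $i+1$ are adjacent. Then \eqref{ses} and \eqref{adj} give a long exact sequence
\begin{equation}\label{les}
\begin{aligned}
\cdots\to\Ext^{p-1}(V_{X^+},L_Y)&\to\Ext^p(V_X,L_Y)\\
&\to\Ext^p(V'_{\bar X},FL_Y)\xrightarrow{\ \theta\ }\Ext^p(V_{X^+},L_Y)\to\cdots.
\end{aligned}
\end{equation}
We have $\|X^+\|=\|X\|+1$. By Lemma \ref{lem-simple} and \eqref{parity}, either $FL_Y=0$, or $FL_Y=L'_{\bar Y}$ with $\|\bar Y\|-\|\bar X\|\equiv\|Y\|-\|X\|$. So (1) follows by induction on $p+r$.

By (1), the source and the target of $\theta$ are never both non-zero. Thus $\theta=0$, which proves (2) and gives
\[
\dim\Ext^p(V_X,L_Y)=\dim\Ext^{p-1}(V_{X^+},L_Y)+\dim\Ext^p(V'_{\bar X},FL_Y).
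\]
Take $i=x_r$. By induction on $p+r$, the first term on the right counts the solutions in (3) with $a_r\ge1$, and the second counts those with $a_r=0$.
\end{proof}

Suppose that $Y=\{1,\dots,r\}$. If $\langle c_1,\dots,c_r\rangle=Y$, then $c_r\in Y$ and $c_r+1\notin Y$. So $c_r=r$, and inductively $c_k=k$ for all $k$. Therefore
\begin{equation}\label{interval}
\dim\Ext^p(V_X,L_{\{1,\dots,r\}})=
\begin{cases}
1&\text{if }(k-x_k)_{1\le k\le r}\text{ is a partition of }p,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Now let $M,N\in\cF$. A cochain for $\Ext(M,N)$ can be viewed as a $\hg_0$-homomorphism $S(\fg_{-1})\otimes M\to S(\fg_{+1}^*)\otimes N$. Grade the cochains by the eigenvalue of $z$, which is the same on the source and on the target. The differential is a sum of four terms. The actions of $\fg_{-1}$ on $M$ and of $\fg_{+1}$ on $N$ give terms which preserve this grading, and the other two terms lower it by one. The cochain spaces are finite dimensional, so we obtain a convergent spectral sequence whose first page in total degree $p$ is
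\begin{equation}\label{ss}
\bigoplus_{a+b=p}\Hom_{\hg_0}\big(H_a(\fg_{-1},M),H^b(\fg_{+1},N)\big)\ \Longrightarrow\ \Ext^p(M,N).
\end{equation}

\begin{corollary}\label{cor-ext}
For $M=L_Y$ and $N=L_Z$ with the same core, \eqref{ss} degenerates at the first page, and
\[
\dim\Ext^p(L_Y,L_Z)=\sum_X\sum_{a+b=p}\dim\Ext^a(V_X,L_Y)\,\dim\Ext^b(V_X,L_Z).
\]
\end{corollary}

\begin{proof}
As $M^\vee\cong M$, the $\hg_0$-modules $H_a(\fg_{-1},M)$ and $H^a(\fg_{+1},M)$ are isomorphic. By \eqref{shapiro}, the right hand side is then the dimension of the first page in degree $p$. By Proposition \ref{prop-ext}(1) it vanishes unless $p\equiv\|Y\|+\|Z\|$, so all differentials are zero.
\end{proof}

\section{Cohomology groups with coefficients in irreducible modules}\label{sec-irr}

\subsection{Computation of relative cohomology groups}
The weight $0$ has $A=\{1,\dots,m\}$ and $B=\{1,\dots,n\}$. Number the free positions of its core so that $0$ corresponds to $\{1,\dots,n\}$. Thus the number $t$ denotes the position $t$ if $t\le n$, and the position $t+m-n$ if $t>n$. By Corollary \ref{cor-ext}, Proposition \ref{prop-ext}(3) and \eqref{interval}, $\dim\Ext^p(\C,L_Y)$ is the number of ways of writing
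\[
Y=\langle c_1,\dots,c_n\rangle,\qquad c_k=k-\pi_k+a_k,
\]
where $\pi=(\pi_1,\dots,\pi_n)$ is a partition, $a\in\Z^n_{\ge0}$, and $\sum_k(\pi_k+a_k)=p$.

The following table lists all pairs $(\pi,a)$ for $p=1,2$. We write $u_k$ for the $k$-th unit vector and $k^*=2n+1-k$. The fourth column gives the replacements which turn $\{1,\dots,n\}$ into $Y$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l|l}
p&\pi&a&Y&\text{weight}\\ \hline
1&\emptyset&u_k&k\to k^*&\mu^{(n-k)}\\
 &(1)&0&1\to0&-\amin\\ \hline
2&\emptyset&2u_k&k\to k^*+1&\mu_+^{(n-k)}\\
 &\emptyset&u_k+u_{k+1}&k\to k^*-1&\mu_-^{(n-k)}\\
 &\emptyset&u_k+u_l\ \ (l\ge k+2)&k\to k^*,\ l\to l^*&\mu^{(n-k)}+\mu^{(2,n-l)}\\
 &(1)&u_1&\text{none}&0\\
 &(1)&u_k\ \ (k\ge2)&1\to0,\ k\to k^*&\mu^{(n-k)}-\amin\\
 &(2)&0&1\to-1&-2\amin\\
 &(1,1)&0&2\to0&\eta^{(2)}
\end{array}
\]
To check the fourth column, note that in these cases a cross inserted at $c_k\le k$ is never moved. A cross inserted at $c_k>k$ is moved two steps by each of the $n-k$ later insertions. The one exception is the $k$-th cross for $a=u_k+u_{k+1}$, which stays at $k+1$. The last column is read off from the definition of $A$ and $B$.

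The sets $Y$ in the table are pairwise distinct. Put
\begin{align*}
\Lambda_1={}&\{-\amin\}\cup\{\mu^{(j)}\mid0\le j\le n-1\},\\
\Lambda_2={}&\{-2\amin,\ \eta^{(2)}\}\cup\{\mu_+^{(j)}\mid0\le j\le n-1\}\\
&\cup\{\mu_-^{(j)},\ \mu^{(j-1)}-\amin\mid1\le j\le n-1\}\\
&\cup\{\mu^{(\ell)}+\mu^{(2,j)}\mid0\le j\le\ell-2\le n-3\}.
\end{align*}
We have shown that
\begin{equation}\label{relative}
\begin{aligned}
\Ext^1(\C,L_\mu)&\cong\C\quad\text{for }\mu\in\Lambda_1,\\
\Ext^2(\C,L_\mu)&\cong\C\quad\text{for }\mu\in\Lambda_2\cup\{0\},
\end{aligned}
\end{equation}
and that these groups vanish for all other $L_\mu\in\cF$.

\subsection{Multiplication by $\omega$}

\begin{lemma}\label{lem-omega}
For every irreducible $L\in\cF$, multiplication by $\omega$ is an injection $\Ext^1(\C,L)\to\Ext^3(\C,L)$.
\end{lemma}

\begin{proof}
We may assume that $L$ has the core of $0$. For $M=\C$, the sequence \eqref{ss} comes from filtering cochains $\vp(e+f)$ by their degree $a$ in $f$, and
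\[
\rE_1^{a,b}=\Hom_{\hg_0}\big(S^a\fg_{-1},H^b(\fg_{+1},L)\big).
\]
It degenerates, and $\omega$ has bidegree $(1,1)$. So it suffices to show that $\omega$ is injective on $\rE_1^{0,1}$ and on $\rE_1^{1,0}$.

Take $X=\{0,2,\dots,n\}$ and $i=0$ in \eqref{ses}. This gives
\[
0\to V_0\to Q\to V_{-\amin}\to0.
\]
Lift $L^{(0)}_{-\amin}\cong\fg_{-1}$ to a $\hg_0$-submodule of $Q$. The eigenvalues of $z$ show that, together with the highest weight line of $V_0$, it spans a $(\hg_0\oplus\fg_{+1})$-submodule $W=\C\oplus\fg_{-1}$. By the five lemma, $Q$ is induced from $W$. By Schur's lemma, the action $\fg_{+1}\otimes\fg_{-1}\to\C$ in $W$ is $e\cdot f=\kappa\,\omega(e+f)$ for some scalar $\kappa$.

By Shapiro's lemma, the connecting map
\[
\rE_1^{0,1}=\Ext^1(V_0,L)\longrightarrow\Ext^2(V_{-\amin},L)=\rE_1^{1,2}
\]
can be computed with equivariant polynomial maps $\fg_{+1}\to\Hom_\C(W,L)$. Extend a cocycle $\vp(e)\in\Hom_\C(\C,L)$ by zero on $\fg_{-1}\subset W$. The differential of the extension takes the value $\pm\kappa\,\omega(e+f)\vp(e)$ on $f\in\fg_{-1}$. So the connecting map is $\pm\kappa\omega$. It is injective by Proposition \ref{prop-ext}(2), and hence $\omega$ is injective on $\rE_1^{0,1}$.

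Next let $0\ne\vp\in\rE_1^{1,0}=\Hom(V_{-\amin},L)$. Then $L=L_{-\amin}$, which by \eqref{factor} is a subquotient of $V_0=\wedge(\fg_{-1})$. The $\hg_0$-modules $S^2\fg_{-1}$ and $\wedge^2\fg_{-1}$ have no common constituent. Thus $\Hom_{\hg_0}(S^2\fg_{-1},L)=0$, and there are no non-zero cochains of bidegree $(2,0)$. The non-zero cochain $\omega\vp$ therefore has a non-zero class in $\rE_1^{2,1}$.
\end{proof}

\subsection{Main result on irreducible modules}
We can now prove the theorems of \cite[\S\S5, 6]{SZ}.

\begin{theorem}\label{thm-irr}
Let $L_\mu$ be a finite dimensional irreducible $\fsl_{m|n}$-module, and let $p=1$ or $2$. Then
\[
\dim H^p(\fg,L_\mu)=\#\{\nu\in\Lambda_p\mid\nu\sim\mu\}.
\]
In particular, for $m\ne n$ these dimensions are at most one. They equal one for exactly $n+1$ modules if $p=1$, and for exactly $\frac12(n+1)(n+2)-\delta_{n,1}$ modules if $p=2$.
\end{theorem}

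\begin{proof}
If no weight equivalent to $\mu$ has integer coordinates, the relative complex of $L_\mu$ is zero, and both sides vanish by \eqref{gysin}. So let $L_\mu\in\cF$. By \eqref{twist}, $H^p(\fg,\fg_0;L_\mu)$ is the direct sum of the groups $\Ext^p(\C,L_\nu)$ with $\nu\in\mu+\Z\sigma$. The last map in \eqref{gysin} is injective by Lemma \ref{lem-omega}. The space $L_\mu^{\fg}$ is zero unless $\mu\sim0$. If $\mu\sim0$, the relative differential vanishes, and $\omega$ maps $L_\mu^\fg$ isomorphically onto the one dimensional summand $\Ext^2(\C,L_0)$. The theorem now follows from \eqref{gysin} and \eqref{relative}.
\end{proof}

\begin{remark}\label{rem-trivial}
The set $\Lambda_2$ contains no multiple of $\sigma$ if $m\ne n$. The same holds if $m=n\ge3$, since then every $\nu\in\Lambda_2$ has $\nu_1>\nu_m$. It contains $\mu_-^{(1)}=\sigma$ and $\eta^{(2)}=-\sigma$ if $m=n=2$, and $\pm2\sigma$ if $m=n=1$. Thus $H^2(\fg,\C)\ne0$ exactly when $m=n\le2$, as is known; see \cite{Fe} for a recent treatment of trivial coefficients. For $\fsl_{2|2}$ the three weights in $\Lambda_1$ are equivalent, so that $\dim H^1(\fg,L_{\amax})=3$.
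\end{remark}

\begin{remark}
In the final theorem of \cite[\S6]{SZ}, the two indices are interchanged in the inequality for $\mu^{(\ell)}+\mu^{(2,j)}$. Our range is the one obtained in the proof given there.
\end{remark}

\section{Cohomology groups with coefficients in the enveloping algebra}\label{sec-env}

In this section we prove the result of \cite[\S7]{SZ}, in the following form.

\begin{theorem}\label{thm-env}
Let $\fg=\fsl_{m|n}$ act on $\U(\fg)$ by the adjoint action. Then $H^1(\fg,\U(\fg))\ne0$. Moreover $H^2(\fg,\U(\fg))=0$ if and only if $\fg$ is neither $\fsl_{1|1}$ nor $\fsl_{2|2}$.
\end{theorem}

Symmetrization identifies the $\fg$-module $\U(\fg)$ with the supersymmetric algebra $S(\fg)$. We first study $S(\hg)$, using the following standard facts \cite{BR}, \cite[Chapters 3 and 5]{CW}. For a partition $\pi$, with transpose $\pi'$, the Schur module $S_\pi(\C^{m|n})$ is non-zero if and only if $\pi_{m+1}\le n$. It is then irreducible, with highest weight given by $\lambda_i=\pi_i$ and $\lambda_{\dot\jmath}=\max(\pi'_j-m,0)$. Howe duality states that
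\[
S^k(\hg)\cong\bigoplus_{|\pi|=k,\ \pi_{m+1}\le n}\End_\C S_\pi(\C^{m|n}).
\]
The cohomology of $\hg$ with coefficients in these summands is studied by another method in \cite{Pi}. The count of self-extensions below is of the same kind as that in \cite[\S5]{We}.

\begin{lemma}\label{lem-sym}
Let $k\ge1$. Then $H^2(\fg,S^k(\hg))=0$, and $\dim H^1(\fg,S^k(\hg))$ is the number of partitions $\pi$ of $k$ with $\pi_m\ge n\ge\pi_{m+1}$.
\end{lemma}

\begin{proof}
Let $L=S_\pi(\C^{m|n})\ne0$ with $|\pi|=k$. In its diagram, the least element of $A$ is $\pi_m+1$. The elements of $B$ greater than $\pi_m$ are the integers $j$ with $\pi_m<j\le n$. So there is no $\circ$ between two crosses, and $r\ge1$ if and only if $\pi_m<n$. Also $A\ne B$, since $A=B$ would force $\pi_m=0$, $A=\{1,\dots,m\}$ and $\pi=\emptyset$.

Tensoring with $L_{t\sigma}$ translates the diagram by $t$, and so changes the non-zero core of $L$ if $t\ne0$. By \eqref{twist}, $H^p(\fg,\fg_0;\End_\C L)=\Ext^p(L,L)$. We may number the free positions so that $L=L_{\{1,\dots,r\}}$. Then Corollary \ref{cor-ext} and \eqref{interval} give
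\[
\Ext^1(L,L)=0,\qquad\dim\Ext^2(L,L)=\min(r,1).
\]
If $\pi_m\ge n$, it follows from \eqref{gysin} that $H^1(\fg,\End_\C L)\cong\C$ and $H^2(\fg,\End_\C L)=0$.

If $\pi_m<n$, it follows that both groups vanish, once we know that $\omega\cdot{\rm id}_L$ is not a coboundary. Suppose that $\omega(x)\,{\rm id}_L=[x,\psi(x)]$ for all odd $x$. Write $\C^{m|n}=\C^{m-1|n-1}\oplus\C^{1|1}$, and choose an odd $x\in\fgl_{1|1}$ with $\omega(x)\ne0$. Then $W=S_\pi(\C^{m-1|n-1})$ is a trivial direct summand of the $\fgl_{1|1}$-module $L$, and $W\ne0$ because $\pi_m\le n-1$. The component $W\to W$ of $[x,\psi(x)]$ is zero, whereas that of $\omega(x)\,{\rm id}_L$ is not. This is a contradiction.
\end{proof}

We next construct the first cohomology classes. Let $v$ be a highest weight vector of $V_{2\rho_1}$, and let $v_0=\prod_\alpha f_\alpha\,v$, all products being over $\Delta_1^+$. Let $\xi\in H^1(\fg,V_{2\rho_1})$ span the summand $(a,b)=(1,0)$ of \eqref{kac}. Its restriction $\tau(\xi)$ is non-zero and is killed by $\fg_{-1}$, so we may assume that $\tau(\xi)=v_0$.

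Let $R=S(\hg_0)^{\hg_0}$. For $u\in R$, the element $u\prod_\alpha e_\alpha$ of $S(\hg)$ is killed by $\fg_{+1}$, and $\hg_0$ acts on it by the character $2\rho_1$. So there is a homomorphism $\iota_u:V_{2\rho_1}\to S(\hg)$ sending $v$ to this element. Put $\Phi(u)=(\iota_u)_*\xi$.

\begin{lemma}\label{lem-phi}
The linear map $\Phi:R\to H^1(\fg,S(\hg))$ is injective. It is bijective if $\fg\ne\fsl_{1|1}$.
\end{lemma}

\begin{proof}
We have $\tau\Phi(u)=\prod_\alpha\ad f_\alpha\,(u\prod_\alpha e_\alpha)$. Apply the algebra homomorphism $w\mapsto\bar w$ of $S(\hg)$ which sets all root vectors equal to zero. A term survives only if each $\ad f_\alpha$ acts on the factor $e_\alpha$. The result is therefore $\pm\bar u\prod_\alpha[e_\alpha,f_\alpha]$. This is non-zero for $u\ne0$, by Chevalley's restriction theorem for $\hg_0$. Thus $\Phi$ is injective.

The algebra $R$ is polynomial, on generators of degrees $1,\dots,m$ and $1,\dots,n$. Removing the $m\times n$ rectangle from a partition counted in Lemma \ref{lem-sym} leaves an arbitrary pair of partitions of total size $k-mn$, one with at most $m$ rows and the other with at most $n$ columns. Hence $\dim H^1(\fg,S^k(\hg))=\dim R^{k-mn}$ for $k\ge1$. If $\fg\ne\fsl_{1|1}$, then $\fg=[\fg,\fg]$, and both sides are zero for $k=0$. Since $\Phi$ raises the degree by $mn$, it is bijective.
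\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-env}]
The map $\iota_1$ takes values in $S(\fg)$, and $\Phi(1)\ne0$. Thus $H^1(\fg,S(\fg))\ne0$. If $m=n\le2$, the summand $S^0(\fg)=\C$ has non-zero second cohomology by Remark \ref{rem-trivial}.

Now exclude these two cases. By that remark and Lemma \ref{lem-sym}, we have $H^2(\fg,S(\hg))=0$. Let $\partial$ be the derivation of $S(\hg)=S(\fg)[z]$ which extends $\frac1m$ times the supertrace. It commutes with the adjoint action, and is differentiation with respect to $z$. So it is surjective with kernel $S(\fg)$, and we get an exact sequence
\[
H^1(\fg,S(\hg))\xrightarrow{\ \partial\ }H^1(\fg,S(\hg))\to H^2(\fg,S(\fg))\to0.
\]
Since $\partial\iota_u=\iota_{\partial u}$, Lemma \ref{lem-phi} identifies the first map with $\partial:R\to R$. This is surjective, because $z\in R$ and
\[
u=\partial\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,z^{j+1}\partial^ju.
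\]
Therefore $H^2(\fg,S(\fg))=0$.
\end{proof}

\section{Cohomology groups of the Lie superalgebra $\osp_{2|2n}$}\label{sec-osp}

Let $\fg=\osp_{2|2n}$ with $n\ge1$. Then $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_{+1}$, where $\fg_0=\C\oplus\mathfrak{sp}_{2n}$, and $\fg_{+1}$ is the natural $\mathfrak{sp}_{2n}$-module with weights $\epsilon\pm\delta_i$. We have
\[
\amax=\epsilon+\delta_1,\quad\amin=\epsilon-\delta_1,\quad2\rho_1=2n\epsilon,\quad\rho=(-n\,|\,n,\dots,1).
\]
For dominant $\lambda$ write $\lambda+\rho=(x\,|\,y_1,\dots,y_n)$, with integers $y_1>\dots>y_n>0$. We use two standard facts. The central character of $\lambda$ determines $x^{2k}-\sum_iy_i^{2k}$ for all $k\ge1$ \cite[\S2.2]{CW}. The Kac module $V_\lambda$ is reducible if $x=\pm y_i$ for some $i$ \cite{K78}. The following is the result of \cite[\S8]{SZ}.

\begin{theorem}\label{thm-osp}
Each of the following groups is one dimensional for the two weights shown, and is zero for all other dominant weights $\lambda$:
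\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
H^1(\fg,V_\lambda):&\lambda=2\rho_1,\quad 2\rho_1+\amax;\\
H^2(\fg,V_\lambda):&\lambda=2\rho_1+\amax,\quad 2\rho_1+2\amax;\\
H^1(\fg,L_\lambda):&\lambda=-\amin,\quad 2\rho_1;\\
H^2(\fg,L_\lambda):&\lambda=-2\amin,\quad 2\rho_1+\amax.
\end{array}
\]
Moreover $H^1(\fg,\U(\fg))\ne0$ and $H^2(\fg,\U(\fg))=0$.
\end{theorem}

\begin{proof}
The derivations of \eqref{gysin} and \eqref{kac} apply without change. Since $S^b\fg_{+1}=L^{(0)}_{b\amax}$, formula \eqref{kac} gives the first two lines. The only invariant polynomials of degree one or two on $\fg_{\bar1}$ are the multiples of $\omega$, so \eqref{gysin} gives $H^1(\fg,\C)=H^2(\fg,\C)=0$.

The cohomology of $L_\lambda$ vanishes unless $\lambda$ has the central character of $0$. In that case the multisets $\{y_1^2,\dots,y_n^2\}$ and $\{x^2,1^2,\dots,(n-1)^2\}$ have the same power sums, and so are equal. Hence $\lambda$ is one of the weights
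\[
\lambda^{j}=j\amin\quad(j\le0),\qquad\lambda^{j}=2\rho_1+(j-1)\amax\quad(j\ge1).
\]
More generally, the same argument shows that a weight with the central character of some $\lambda^j$ is again in this list. Write $V(j)$ and $L(j)$ for the modules of highest weight $\lambda^j$.

The multiplicity of $L(k)$ in $V(j)$ is at most that of $L^{(0)}_{\lambda^k}$ in $\wedge(\fg_{-1})\otimes L^{(0)}_{\lambda^j}$. This is at most the number of ways of writing $\lambda^j-\lambda^k$ as a sum of distinct positive odd roots. In such a sum the coefficient of $\delta_1$ is $0$ or $\pm1$, and that of $\epsilon$ lies between $0$ and $2n$. This leaves only $k=j$ and $k=j-1$, each in one way. As $V(j)$ is reducible, we recover the known \cite{V} exact sequence
\begin{equation}\label{osp-ses}
0\to L(j-1)\to V(j)\to L(j)\to0.
\end{equation}

For $j\le0$, all cohomology of $V(j)$ vanishes by \eqref{kac}. So \eqref{osp-ses} gives $H^p(\fg,L(-k))\cong H^{p-k}(\fg,\C)$ for $k\ge0$. For $p=1,2$, this group is $\C$ if $k=p$ and is zero otherwise.

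The dual of an induced module is coinduced, so Section \ref{sec-kac} gives $V(j)^*\cong V(1-j)$. Dualizing \eqref{osp-ses} with $j=k+1$, we find $L(k)^*\cong L(-k)$. Twisting by an automorphism of $\fg$ which is $-1$ on the Cartan subalgebra takes an irreducible module to its dual. Hence $L(k)$ and $L(-k)$ have isomorphic cohomology. This proves the third and fourth lines.

The first paragraph of the proof of Lemma \ref{lem-phi}, with $u=1$ and with $S(\fg)$ in place of $S(\hg)$, shows that $H^1(\fg,\U(\fg))\ne0$. Finally, the coefficient of $\epsilon$ in a weight of $S(\fg)$ lies between $-2n$ and $2n$. The modules $L(2)$ and $L(-2)\cong L(2)^*$ have weights in which it is $2n+1$ and $-2n-1$ respectively. So no composition factor of any $S^k(\fg)$ has non-zero second cohomology, and $H^2(\fg,\U(\fg))=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.} \textbf{64} (1987), 118--175.

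\bibitem{BKN} B. D. Boe, J. R. Kujawa and D. K. Nakano, Cohomology and support varieties for Lie superalgebras, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 6551--6590.

\bibitem{BKN2} B. D. Boe, J. R. Kujawa and D. K. Nakano, Cohomology and support varieties for Lie superalgebras II, \emph{Proc. London Math. Soc.} \textbf{98} (2009), 19--44.

\bibitem{Br} J. Brundan, Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fgl(m|n)$, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 185--231.

\bibitem{BS2} J. Brundan and C. Stroppel, Highest weight categories arising from Khovanov's diagram algebra II: Koszulity, \emph{Transform. Groups} \textbf{15} (2010), 1--45.

\bibitem{BS4} J. Brundan and C. Stroppel, Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup, \emph{J. Eur. Math. Soc.} \textbf{14} (2012), 373--419.

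\bibitem{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. \textbf{144}, Amer. Math. Soc., 2012.

\bibitem{ES} T. J. Enright and B. Shelton, Categories of highest weight modules: applications to classical Hermitian symmetric pairs, \emph{Mem. Amer. Math. Soc.} \textbf{67} (1987), no. 367.

\bibitem{Fe} T. O. Ferreira, Cohomology of $\mathfrak{psl}(n|n)$ in trivial and in adjoint representations, arXiv:2609.22598.

\bibitem{Fu} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem{FL} D. B. Fuks and D. A. Leites, Cohomology of Lie superalgebras, \emph{C. R. Acad. Bulgare Sci.} \textbf{37} (1984), 1595--1596.

\bibitem{HS} G. Hochschild and J.-P. Serre, Cohomology of Lie algebras, \emph{Ann. of Math.} \textbf{57} (1953), 591--603.

\bibitem{Ja} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. \textbf{750}, Springer, 1979.

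\bibitem{K77} V. G. Kac, Lie superalgebras, \emph{Adv. Math.} \textbf{26} (1977), 8--96.

\bibitem{K78} V. G. Kac, Representations of classical Lie superalgebras, Lecture Notes in Math. \textbf{676}, Springer, 1978, 597--626.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Polyn\^omes de Kazhdan et Lusztig pour les grassmanniennes, \emph{Ast\'erisque} \textbf{87--88} (1981), 249--266.

\bibitem{MS} I. M. Musson and V. V. Serganova, Combinatorics of character formulas for the Lie superalgebra $\fgl(m,n)$, \emph{Transform. Groups} \textbf{16} (2011), 555--578.

\bibitem{Pi} S. Pimenov, Gelfand--Fuchs cohomology for affine superspaces $\mathbb A^{m,n}$, arXiv:2403.15868.

\bibitem{SZ98} M. Scheunert and R. B. Zhang, Cohomology of Lie superalgebras and of their generalizations, \emph{J. Math. Phys.} \textbf{39} (1998), 5024--5061.

\bibitem{SZ99} M. Scheunert and R. B. Zhang, The second cohomology of $sl(m|1)$ with coefficients in its enveloping algebra is trivial, \emph{Lett. Math. Phys.} \textbf{47} (1999), 33--48.

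\bibitem{Se} V. Serganova, Kazhdan--Lusztig polynomials and character formula for the Lie superalgebra $\fgl(m|n)$, \emph{Selecta Math.} \textbf{2} (1996), 607--651.

\bibitem{SHK} Y. Su, J. W. B. Hughes and R. C. King, Primitive vectors of Kac-modules of the Lie superalgebras $sl(m/n)$, \emph{J. Math. Phys.} \textbf{41} (2000), 5064--5087.

\bibitem{SZ} Y. Su and R. B. Zhang, Cohomology of Lie superalgebras $\fsl_{m|n}$ and $\osp_{2|2n}$, \emph{Proc. London Math. Soc.} \textbf{94} (2007), 91--136. Our references and comments are to the version arXiv:math/0402419.

\bibitem{V} J. Van der Jeugt, Character formulae for the Lie superalgebra $C(n)$, \emph{Comm. Algebra} \textbf{19} (1991), 199--222.

\bibitem{We} R. Weissauer, Model structures, categorial quotients and representations of super commutative Hopf algebras II, the case $Gl(m,n)$, arXiv:1010.3217.

\end{thebibliography}

\end{document}
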